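\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hypersurface complements by elementary means]
{Oka properties of hypersurface complements by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Removing a hypersurface from an Oka manifold may or may not destroy the
Oka property. Hanysz decided the matter for hyperplane arrangements in
projective space and for graphs of meromorphic functions of the form
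$f+1/g$. We give short proofs of both theorems in full generality. The
first is reduced to an estimate for one power series, with no use of
Nevanlinna theory. The second is obtained directly from the definition
of an Oka manifold, using polynomial approximation, the inverse function
theorem and Euler's series for $1/\sin^2$.
\end{abstract}

\maketitle

\section{Introduction}

An Oka manifold receives so many holomorphic maps from affine spaces that
Runge's approximation theorem holds for it, whereas a hyperbolic manifold
receives only constant ones. Both kinds of behaviour occur among
hypersurface complements. Hanysz's paper \cite{Hanysz} has two main
theorems on this subject, one about hyperplanes and one about graphs. The
latter has since been used in work on complements of cubics by Kusakabe
\cite{Kusakabe} and Xie \cite{Xie}. Here we prove both theorems from
textbook complex analysis. The only fact about Oka manifolds that we quote
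is that $\PP^n$ is one, and it is needed only for the empty arrangement.

Section~\ref{section:hyperplane} treats Theorem~\ref{thm:hyperplanes},
according to which a hyperplane complement is Oka if the defining forms
are linearly independent, and otherwise is neither dominable nor
$\C$-connected. In \cite{Hanysz} the negative part is split into two cases.
One is settled by a degeneracy theorem from \cite{Kobayashi}, and the other
by the Picard--Borel theorem together with a study of diagonal hyperplanes,
associated subspaces and tangent directions. Levin
\cite[Lemma~6B]{Levin} had observed that, by Picard--Borel, the ratio of
some two of the forms is constant along any given entire curve. Once a base
point is fixed, his observation settles both cases at once. All of the
difficulty then lies in the Picard--Borel theorem, so we prove that too.
Its standard proof uses the characteristic function, the first main theorem
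and the lemma on the logarithmic derivative (see \cite{Nevanlinna}, or
\cite[Section~3]{Andersen}). We keep the Wronskian of that proof and replace
these three tools by a single majorant series.

Section~\ref{section:graph} treats Theorem~\ref{thm:graph}, according to
which the complement of the graph of $f+1/g$ over a manifold $X$ is Oka
exactly when $X$ is. Hanysz glues a covering space from infinitely many
affine spaces and extends sprays from these to twisted vector bundles. He
then invokes the Oka property of weakly subelliptic manifolds and the
equivalence of convex approximation with convex interpolation. Today one
could instead apply Kusakabe's localisation principle
\cite[Theorem~1.4]{Kusakabe} to the covering space, or use the theorem of
An, Du, Guo, Wang and Xie \cite[Theorem~1.4]{ADGWX} that strongly dominable
manifolds are Oka. Those deductions are brief, but the theorems behind them
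are much harder than the one being deduced, and depend on nonlinear gluing
of holomorphic maps.

Our proof uses none of these results. It retains the dominating map of
Buzzard and Lu \cite{BL}, and from \cite{Hanysz} it retains the hypersurface
$1+g(x)y=e^z$, the use of a double zero to cancel poles (a form of Gromov's
localisation \cite[3.5.B]{Gromov}), and the idea of pulling $g$ back to
affine space. The new point is to cancel the poles with the square of
$E(z)=(e^z-1)/z$. The sprays then live on a trivial bundle, and the identity
\[
\sum_{k\in\Z}E(z-2\pi ik)^2=e^z
\]
lets us combine them into a spray with \emph{invertible} derivative. For
such a spray, approximation follows from the inverse function theorem.

\section{Oka manifolds and the Picard--Borel theorem}\label{section:Oka}

This section fixes the terminology and proves two tools, one for producing
entire maps and one for obstructing them. General references are
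\cite{Forstneric} and \cite{Kobayashi}.

\begin{definition}
A complex manifold $X$ is called \emph{Oka} if, for all $d$ and all compact
convex $K\subset\C^d$, each holomorphic map from a neighbourhood of $K$ to
$X$ is a uniform limit on $K$ of holomorphic maps $\C^d\to X$.
\end{definition}

By the Oka--Weil theorem, a function holomorphic near a compact convex set
is a uniform limit of polynomials on that set. Since zero-free holomorphic
functions on convex domains have logarithms, it follows that
$(\C^*)^a\times\C^b$ is Oka. It is classical that $\PP^n$, like every
homogeneous space of a complex Lie group, is Oka
\cite[Proposition~5.5.1]{Forstneric}.

An $n$-dimensional manifold $X$ is \emph{dominable by $\C^n$} if some
holomorphic map $\C^n\to X$ has rank $n$ somewhere. Approximating the
inverse of a chart on a closed ball shows that Oka manifolds are dominable.
We call $X$ \emph{$\C$-connected} if any two of its points lie in the image
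of one holomorphic map $\C\to X$.

\begin{definition}
Let $Z$ be a complex manifold of dimension $q$. In this paper a
\emph{spray} on $Z$ is a holomorphic map $S:Z\times\C^q\to Z$ with
$S(p,0)=p$ for all $p$. Its \emph{derivative} at $p$ is the linear map
$\partial_wS(p,w)|_{w=0}:\C^q\to T_pZ$.
\end{definition}

The first tool is the easiest case of Gromov's homotopy Runge argument
\cite{Gromov}; compare \cite[Theorem~3.5]{Larusson}.

\begin{lemma}\label{lemma:runge}
Suppose that for each compact $L\subset Z$ there is a spray on $Z$ whose
derivative is invertible at all points of $L$. Then $Z$ is Oka.
\end{lemma}

\begin{proof}
Let $\varphi$ be a holomorphic map to $Z$ defined near a compact convex set
$K\subset\C^d$, where we may assume $0\in K$. Choose a bounded convex open
set $U\supset K$ with $\varphi$ defined near $\overline U$, and let $S$ be a
spray as in the hypothesis for $L=\varphi(\overline U)$.

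The map $(p,w)\mapsto(p,S(p,w))$ is injective on the compact set
$L\times\{0\}$ and locally biholomorphic at each point of that set. It
therefore takes a neighbourhood of $L\times\{0\}$ biholomorphically onto a
neighbourhood $V$ of $\{(p,p):p\in L\}$. Put
$\varphi_j(\zeta)=\varphi(j\zeta/r)$ for $j=0,\dots,r$. If $r$ is large,
uniform continuity shows that each $(\varphi_{j-1},\varphi_j)$ maps $U$
into $V$. Hence
\[
\varphi_j=S(\varphi_{j-1},w_j),\qquad j=1,\dots,r,
\]
for holomorphic maps $w_j:U\to\C^q$. This recursion leads from the constant
$\varphi_0$ to $\varphi_r=\varphi$. Run it again with each $w_j$ replaced by
a polynomial map close to $w_j$ on $K$. The result is a holomorphic map
$\C^d\to Z$, as close to $\varphi$ on $K$ as we wish.
\end{proof}

The second tool is due to Borel \cite{Borel}. The ingredients of the proof
below are classical: the Wronskian, Hadamard's bound for Taylor
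coefficients in terms of the real part, and the integral form of Borel's
growth lemma.

\begin{theorem}[Picard--Borel]\label{thm:borel}
In a finite linearly dependent family of zero-free entire functions on
$\C$, some two members are proportional.
\end{theorem}

\begin{proof}
Take a linear relation with as few terms as possible and divide by one of
them. This gives entire functions $u_1,\dots,u_k$, $k\geq1$, with
\[
e^{u_1}+\dots+e^{u_k}=1,
\]
where the $e^{u_j}$ are linearly independent and each is a constant times
the ratio of two members of the family. It suffices to show that the $u_j$
are constant. Suppose that they are not all constant.

Differentiating up to $k-1$ times gives $k$ linear equations for the
$e^{u_j}$, with coefficients $e^{-u_j}(e^{u_j})^{(l)}$. By Cramer's rule,
\[
De^{u_j}=D_j,
\]
where $D$ and the $D_j$ are polynomials in the derivatives of
$u_1,\dots,u_k$ of orders $1,\dots,k-1$. The determinant $D$ is
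$e^{-u_1-\dots-u_k}$ times the Wronskian of linearly independent entire
functions, so $D\not\equiv0$. Move the origin so that $D(0)\neq0$.

Write $u_j(z)=\sum_\nu a_{j\nu}z^\nu$, and for $t\geq0$ put
\[
A(t)=\sum_{j=1}^k\sum_{\nu\geq1}\frac{|a_{j\nu}|}{\nu^2}\,e^{\nu t},
\qquad B(t)=A^{(k+1)}(t).
\]
The function $A$ and all its derivatives are positive and tend to infinity.
On the circle $|z|=e^t$, termwise comparison gives $|u_j^{(l)}|\leq B(t)$
for $1\leq l\leq k-1$. So there is a constant $C$ such that on this circle,
for all large $t$,
\[
|D|\exp\bigl((\re u_j)^+\bigr)=\max(|D|,|D_j|)\leq B(t)^C,
\]
where $v^+=\max(v,0)$. Let $\langle\cdot\rangle$ denote the mean over the
circle. Jensen's inequality $\langle\log|D|\rangle\geq\log|D(0)|$ yields
\[
\langle(\re u_j)^+\rangle\leq C\log B(t)-\log|D(0)|.
\]
For $\nu\geq1$, the $\nu$th Fourier coefficient of $\re u_j$ on the circle
is $\frac12a_{j\nu}e^{\nu t}$, so
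\[
|a_{j\nu}|e^{\nu t}\leq2\langle|\re u_j|\rangle
=4\langle(\re u_j)^+\rangle-2\re u_j(0).
\]
Dividing by $\nu^2$ and summing, we find a constant $C'$ with
\begin{equation}\label{eq:growth}
A(t)\leq C'\log B(t)\qquad\text{for all large }t.
\end{equation}

On the other hand,
\[
\int_0^\infty\sum_{l=0}^{k}\frac{A^{(l+1)}(t)}{A^{(l)}(t)^2}\,dt
=\sum_{l=0}^k\frac1{A^{(l)}(0)}<\infty,
\]
so the integrand is at most $1$ for some arbitrarily large $t$. At such
$t$ we have $A^{(l+1)}\leq(A^{(l)})^2$ for $l=0,\dots,k$, and hence
$\log B\leq2^{k+1}\log A$. This contradicts \eqref{eq:growth}, because
$A(t)\to\infty$.
\end{proof}

\section{Hyperplane complements}\label{section:hyperplane}

Let $H_1,\dots,H_N$ be hyperplanes in $\PP^n$, with $H_j$ the zero set of
the linear form $F_j$. They are in \emph{general position} if no $n+1$ or
fewer of the forms are linearly dependent. Thus general position together
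with $N\leq n+1$ means simply that $F_1,\dots,F_N$ are linearly independent.

\begin{theorem}[{\cite[Theorem~3.1]{Hanysz}}]\label{thm:hyperplanes}
Let $X$ be the complement of $N$ distinct hyperplanes in $\PP^n$. If they
are in general position and $N\leq n+1$, then $X$ is Oka. In every other
case $X$ is not Oka, not dominable by $\C^n$, and not $\C$-connected.
\end{theorem}

\begin{proof}
If the forms are linearly independent, they are part of a system of
homogeneous coordinates. Then $X$ is $\PP^n$ (if $N=0$) or
$(\C^*)^{N-1}\times\C^{n+1-N}$, and is Oka.

Suppose that the forms are linearly dependent. For $p\in X$ put
\[
\Sigma_p=\bigcup_{j<l}
\Bigl\{x\in X:\frac{F_j}{F_l}(x)=\frac{F_j}{F_l}(p)\Bigr\}.
\]
The hyperplanes are distinct, so these ratios are nonconstant and
$\Sigma_p$ is nowhere dense in $X$.

We claim that a holomorphic map $f:\C^d\to X$ whose image contains $p$ has
its whole image in $\Sigma_p$. By restricting to the lines through a
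preimage of $p$, we may assume $d=1$. The functions $(F_j/F_1)\circ f$,
$j=1,\dots,N$, are entire, zero-free and linearly dependent. By
Theorem~\ref{thm:borel}, $(F_j/F_l)\circ f$ is constant for some $j<l$. The
constant must be $(F_j/F_l)(p)$, which proves the claim.

Consequently no entire curve joins $p$ to a point of $X\setminus\Sigma_p$,
so $X$ is not $\C$-connected. Moreover every holomorphic map $\C^n\to X$
has nowhere dense image, so $X$ is not dominable, and hence not Oka.
\end{proof}

\begin{remark}
Finite chains of entire curves, discussed in \cite[Remark~3.12]{Hanysz},
are also easily handled. Renumber and rescale so that $F_1+\dots+F_k=0$ is
a shortest relation, and choose $p\in X$ at which no nonempty proper subsum
vanishes. Given an entire curve $f$ through $p$, sort the functions
$(F_j/F_1)\circ f$, $j\leq k$, into proportionality classes. By
Theorem~\ref{thm:borel} each class sums to zero, so by the choice of $p$
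there is only one class. These functions are therefore constant, and every
point of the curve has the property required of $p$. Thus the nonconstant
function $F_2/F_1$ is constant along every chain starting at $p$.
\end{remark}

\section{Complements of meromorphic graphs}\label{section:graph}

Buzzard and Lu \cite[Section~5]{BL} dominated the complement of a
meromorphic graph in $\C^2$ by means of the entire function
$(e^{at}-1)/a$ of $(a,t)$. We write this function as $tE(at)$, where
\[
E(z)=\frac{e^z-1}{z},\qquad E(0)=1.
\]
Given a holomorphic map $m$ from a complex manifold $X$ to $\PP^1$, let
$\Gamma_m=\{(x,y)\in X\times\C:y=m(x)\}$.

\begin{theorem}[{\cite[Theorem~4.6]{Hanysz}}]\label{thm:graph}
Let $f$ and $g$ be holomorphic functions on a complex manifold $X$, and put
$m=f+1/g:X\to\PP^1$. The manifold $(X\times\C)\setminus\Gamma_m$ is Oka
precisely when $X$ is Oka.
\end{theorem}

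The involution $(x,y)\mapsto(x,f(x)-y)$ identifies
$(X\times\C)\setminus\Gamma_m$ with
\[
W_g=\{(x,y)\in X\times\C:1+g(x)y\neq0\},
\]
so we work with $W_g$. The main case is $X=\C^n$ with $g\not\equiv0$. In
that case put
\[
Z=\{(x,y,z)\in\C^n\times\C\times\C:1+g(x)y=e^z\}.
\]
This is a complex manifold on which $(x,y)$ are local coordinates
everywhere.

\begin{lemma}\label{lemma:spray}
For each $k\in\Z$ there is a spray $\sigma_k$ on $Z$ whose derivative at
$(x,y,z)$, in the coordinates $(x,y)$, has the form
\[
\begin{pmatrix}\eps_k^2I_n&0\\ *&\eps_k^2e^z\end{pmatrix},
\qquad \eps_k=E(z-2\pi ik).
\]
\end{lemma}

\begin{proof}
The automorphism $z\mapsto z+2\pi ik$ of $Z$ preserves $x$, $y$ and $e^z$.
Conjugating by it produces $\sigma_k$ from $\sigma_0$, so we take $k=0$ and
write $\eps=E(z)$. On $Z$ we have $g(x)y=\eps z$. In particular, the set
where $\eps\neq0$ contains the set where $g(x)y\neq0$, and so is dense.

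Define $\Phi:\C^n\times\C\to Z$ by
\[
\Phi(x,t)=\bigl(x,\;tE(g(x)t),\;g(x)t\bigr).
\]
Where $\eps\neq0$ we have $\Phi(x,y/\eps)=(x,y,z)$, and there we set
\[
\sigma_0(x,y,z;s,\tau)=\Phi\bigl(x+\eps^2s,\;y/\eps+\eps^2\tau\bigr),
\qquad(s,\tau)\in\C^n\times\C.
\]
Call this point $(x',y',z')$. We show that its coordinates extend
holomorphically to $Z\times\C^{n+1}$, which is clear for $x'$. For an entire
function $h$, the quotient $(h(a+cb)-h(a))/c$ is entire in the vectors
$a,b$ and the scalar $c$. Applying this to $g$ and then to $E$, we obtain
in turn holomorphic functions $P,Q,R$ on $Z\times\C^{n+1}$ with
\begin{align*}
g(x')&=g(x)+\eps^2P,\\
z'&=(g(x)+\eps^2P)(y/\eps+\eps^2\tau)=z+\eps Q,\\
E(z')&=\eps+\eps R,\\
y'&=(y/\eps+\eps^2\tau)E(z')=(y+\eps^3\tau)(1+R).
\end{align*}
This gives the extension. By density it takes values in $Z$ and is a spray.

Where $\eps\neq0$, the derivative of $\sigma_0$ is $\eps^2$ times the
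differential of $\Phi$ at $(x,y/\eps)$. Since
$\partial_t\bigl(tE(g(x)t)\bigr)=e^{g(x)t}$, it has the stated form there,
and hence everywhere by continuity.
\end{proof}

\begin{proposition}\label{prop:Cn}
For every entire function $g$ on $\C^n$, the domain $W_g\subset\C^{n+1}$ is
Oka.
\end{proposition}

\begin{proof}
If $g\equiv0$ then $W_g=\C^{n+1}$, so assume $g\not\equiv0$. Compose the
sprays of Lemma~\ref{lemma:spray}, giving them all the same parameter $w$:
\[
S_M(\cdot,w)=\sigma_M(\cdot,w)\circ\dots\circ\sigma_{-M}(\cdot,w).
\]
Every factor is the identity at $w=0$. Hence $S_M$ is a spray, and by the
chain rule its derivative is the sum of the derivatives of the factors. The
determinant of that sum is
\[
e^z\Bigl(\sum_{|k|\leq M}E(z-2\pi ik)^2\Bigr)^{n+1}.
\]
Euler's formula $\sum_k(\xi-k)^{-2}=\pi^2/\sin^2\pi\xi$, with
$z=2\pi i\xi$, gives
\[
\sum_{k\in\Z}E(z-2\pi ik)^2
=\sum_{k\in\Z}\frac{(e^z-1)^2}{(z-2\pi ik)^2}
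=\frac{(e^z-1)^2}{4\sinh^2(z/2)}=e^z.
\]
The convergence is uniform on compact subsets of $\C$, since the terms are
$O(k^{-2})$ there. So on any given compact subset of $Z$, the determinant
has no zeros once $M$ is large. By Lemma~\ref{lemma:runge}, $Z$ is Oka.

A holomorphic map $(a,b)$ from a convex domain to $W_g$ lifts to the map
$(a,b,\log(1+g(a)b))$ into $Z$. Approximating the lift and dropping the
last coordinate shows that $W_g$ is Oka.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $K\subset\C^d$ be compact and convex. Suppose that $W_g$ is Oka. To
approximate a holomorphic map $a$ from a neighbourhood of $K$ to $X$,
approximate the map $(a,0)$ into $W_g$ and project to $X$.

Now suppose that $X$ is Oka, and let $(a,b)$ be a holomorphic map from a
neighbourhood of $K$ to $W_g$. Choose a holomorphic map $\tilde a:\C^d\to X$
close to $a$ on $K$, and put $G=g\circ\tilde a$. If the approximation is
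good enough, $1+Gb$ has no zeros on $K$. Then $\zeta\mapsto(\zeta,b(\zeta))$
maps a neighbourhood of $K$ into $W_G\subset\C^{d+1}$. By
Proposition~\ref{prop:Cn}, this map can be approximated on $K$ by a
holomorphic map $(\alpha,\beta):\C^d\to W_G$. Since
\[
1+g(\tilde a\circ\alpha)\,\beta=1+G(\alpha)\,\beta
\]
has no zeros, $(\tilde a\circ\alpha,\beta)$ maps $\C^d$ into $W_g$. By
choosing first $\tilde a$ and then $(\alpha,\beta)$, we can make it as close
to $(a,b)$ on $K$ as we wish.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGWX}
S.~An, Y.-H.~Du, B.~Guo, P.-C.~Wang and S.-Y.~Xie,
\emph{A local approximation characterization of Oka manifolds},
arXiv:2610.10475 (2026).

\bibitem{Andersen}
E.~Anders\'en, \emph{Complete vector fields on $(\C^*)^n$},
arXiv:math/9808090 (1998).

\bibitem{Borel}
\'E.~Borel, \emph{Sur les z\'eros des fonctions enti\`eres},
Acta Math. \textbf{20} (1897), 357--396.

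\bibitem{BL}
G.~T.~Buzzard and S.~S.~Y.~Lu,
\emph{Algebraic surfaces holomorphically dominable by $\C^2$},
Invent. Math. \textbf{139} (2000), 617--659.

\bibitem{Forstneric}
F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings},
Springer, 2011.

\bibitem{Gromov}
M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic
bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{Hanysz}
A.~Hanysz, \emph{Oka properties of some hypersurface complements},
Proc. Amer. Math. Soc. \textbf{142} (2014), 483--496; arXiv:1111.6655.

\bibitem{Kobayashi}
S.~Kobayashi, \emph{Hyperbolic complex spaces}, Springer, 1998.

\bibitem{Kusakabe}
Y.~Kusakabe, \emph{Elliptic characterization and localization of Oka
manifolds}, Indiana Univ. Math. J. \textbf{70} (2021), 1039--1054.

\bibitem{Larusson}
F.~L\'arusson, \emph{Eight lectures on Oka manifolds},
arXiv:1405.7212 (2014).

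\bibitem{Levin}
A.~Levin, \emph{The dimensions of integral points and holomorphic curves on
the complements of hyperplanes}, arXiv:math/0601691 (2006).

\bibitem{Nevanlinna}
R.~Nevanlinna, \emph{Le th\'eor\`eme de Picard--Borel et la th\'eorie des
fonctions m\'eromorphes}, Gauthier-Villars, 1929.

\bibitem{Xie}
S.-Y.~Xie, \emph{Elliptic complements of cubic hypersurfaces},
arXiv:2608.02413 (2026).

\end{thebibliography}

\end{document}
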